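# Controlled Fluctuation Theory of Multimode Organic Polariton Lasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with rigorous error bounds, the mode populations and photoluminescence of an organic polariton laser whose number of photon modes $M$ is proportional to its number of molecules $N$. Below threshold, we show that the second-order cumulant predictions hold with error $O(\sqrt{M/N})$ for times exponentially long in $N/M$. We show that the linear instability marks a sharp onset of lasing. In a stable lasing state, we prove that the non-lasing modes obey different equations, containing correlations that homogeneous cumulant theory omits. In a solvable limit, this omission overestimates the population next to the condensate by a factor growing as the square of the ratio of dephasing to cavity loss.

---

Organic molecules in a planar microcavity couple strongly to many photon modes, and can lase at the bottom of the polariton dispersion or near a vibronic resonance. Mean-field theory (MFT) locates the instability of the normal state [1], but gives no population to the non-lasing modes. Arnardottir *et al.* [2] obtained these populations, and the photoluminescence (PL), from spatially homogeneous second-order cumulant equations. By analogy with equilibrium condensates [3], they argued that $M/N$ controls the corrections to MFT. Their approach has been extended to pulsed pumping [4], and spectra have also been found from quadratic fluctuations about MFT [5,6].

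None of these treatments comes with an error bound, and cumulant expansions need not improve with order [7,8]. Rigorous results establish MFT, and in some cases Gaussian fluctuations, for a fixed set of modes at fixed time [9–12]. A recent exactness result for second-order cumulants concerns macroscopic observables [13]. A planar cavity lies outside these results, since $M/N$ stays finite as its area grows, and the quantities of interest are single-mode populations at late times.

In this Letter we treat that regime without a closure assumption. We prove one estimate that compares the full master equation with a set of linear equations, with constants independent of cavity size. We then apply it below threshold, at the onset of lasing, and in the lasing state. The Gaussian approximation itself is standard. What is new, to our knowledge, is its proof for an extensive number of modes and long times, and the resulting correction to Ref. [2].

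We use the multimode Tavis–Cummings–Holstein Hamiltonian [2], with $\hbar=1$:

$$
\begin{aligned}
H={}&\sum_n\Big[\frac{\omega_x}{2}\sigma_n^z+\omega_v\big(b_n^\dagger b_n+\sqrt S(b_n+b_n^\dagger)\sigma_n^z\big)\Big]+\sum_k\omega(k)a_k^\dagger a_k\\
&+\sum_n\big[\hat E(x_n)\sigma_n^++\text{h.c.}\big],\qquad \hat E(x)=\frac{\Omega}{\sqrt N}\sum_kf(k)a_ke^{ik\cdot x}.
\end{aligned}\tag{1}
$$

The molecules sit at points $x_n$ of a periodic square of side $L$. The dispersion $\omega(k)$ is smooth, and we truncate the modes with a smooth real form factor $f(k)$ of compact support, in place of a sharp cutoff. Each molecule has finitely many vibrational levels. Photons are lost at rate $\kappa$. The molecular jump operators $L_\mu$ are

$$\sqrt{\Gamma_\uparrow}\,\sigma^+,\quad\sqrt{\Gamma_\downarrow}\,\sigma^-,\quad\sqrt{\Gamma_z}\,\sigma^z,\quad\sqrt{\gamma_\uparrow}\,(b^\dagger-\sqrt S\sigma^z),\quad\sqrt{\gamma_\downarrow}\,(b-\sqrt S\sigma^z),$$

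with all rates positive. We write $\Gamma=\Gamma_\uparrow+\Gamma_\downarrow$. No restriction is placed on $S$ or $\Omega$.

We expand about a plane-wave solution of MFT, $\langle a_{k_0}\rangle=\sqrt N\psi e^{-i\nu_0t}$. A gauge transformation, which shifts $f$, $\omega$ and $\omega_x$, sets $k_0=\nu_0=0$. All molecules then have the same state $\varrho$, and

$$\mathcal L_\psi\varrho=0,\qquad\big(i\omega(0)+\kappa/2\big)\psi=-i\Omega f(0)\,\mathrm{tr}(\sigma^-\varrho).\tag{2}$$

Here $\mathcal L_\psi$ is the Liouvillian of one molecule in the field $\Omega f(0)\psi$. The normal state is $\psi=0$. The system starts in the product of this coherent state and $\varrho^{\otimes N}$.

We choose the unit of length so that $f$ vanishes for $|k|\ge1$, keep the $M$ modes with $|k|\le1$, and take $L\ge1$. The small parameter is $\epsilon=L^2/N$, which is within a constant factor of $M/N$. The positions must satisfy the uniformity condition (S1) of the Supplemental Material. This holds for a square lattice and, with high probability, for random positions.

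Let $1,\lambda_i$ be a Hermitian basis of molecular operators with $\mathrm{tr}\,\varrho\lambda_i=0$. Summing over repeated indices, define coefficients by

$$\mathcal L_\psi^\dagger\lambda_i=\xi_{ij}\lambda_j,\qquad i[\sigma^+,\lambda_i]=c_i+\beta_{ij}\lambda_j,\qquad\sigma^-=q_0+q_j\lambda_j .$$

We collect the fluctuations in $X_k=(\delta a_k,\delta a_{-k}^\dagger,P_k)$, where $\delta a_k=a_k-\sqrt N\psi\delta_{k,0}$ and $P_{k,i}=N^{-1/2}\sum_ne^{-ik\cdot x_n}\lambda_i^{(n)}$. Their linearized evolution matrix is

$$
A(k)=\begin{pmatrix}-i\omega(k)-\frac\kappa2&0&-i\Omega f(k)q^T\\0&i\omega(-k)-\frac\kappa2&i\Omega f(-k)q^\dagger\\\Omega f(k)c&\Omega f(-k)c^*&\xi\end{pmatrix}.\tag{3}
$$

Gaussian theory assigns $X_k$ a mean $y_k$ and a symmetrized covariance $V_k$, obeying

$$\dot y_k=Ay_k+s_k,\qquad\dot V_k=AV_k+V_kA^\dagger+D.\tag{4}$$

The initial values are $y_k=0$ and $V_k=\mathrm{diag}(\frac12,\frac12,\mathrm{Re}\,\mathrm{tr}\,\varrho\lambda_i\lambda_j)$. The noise matrix and source are

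$$D=\mathrm{diag}\Big(\frac\kappa2,\frac\kappa2,\mathrm{Re}\sum_\mu\mathrm{tr}\,\varrho[\lambda_i,L_\mu]^\dagger[\lambda_j,L_\mu]\Big),\qquad s_k=-i\Omega\sqrt N\,h_k\big(q_0f(k),-q_0^*f(-k),0\big),$$

where $h_k=N^{-1}\sum_ne^{-ik\cdot x_n}-\delta_{k,0}$. The source describes scattering of the condensate by density fluctuations.

The exact correlator $G_k(t,\tau)=\langle\delta a_k^\dagger(t)\delta a_k(t+\tau)\rangle$ gives the population at $\tau=0$, and the PL by Fourier transformation. Its Gaussian counterpart is

$$G_k^0(t,\tau)=\big[e^{A(k)\tau}\big(V_k(t)-\tfrac12\big)\big]_{11}+y_{k,1}^*(t)\,y_{k,1}(t+\tau).\tag{5}$$

Let $\Lambda_0(k)$ be the largest real part of an eigenvalue of $A(k)$, and let $\Lambda_0$ be its maximum over $k\in\mathbb R^2$. If $\Lambda_0<0$, set $\Lambda=0$ and $\Delta=1$. Otherwise choose any $\Delta\in(0,1]$ and set $\Lambda=\Lambda_0+\Delta$.

**Theorem.** *There is a constant $C$, independent of $N$, $L$, $T$ and $\Delta$, such that if*

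$$\epsilon\,e^{2\Lambda T}\ln[N(2+T)]\le\Delta^C/C,\tag{6}$$

*then for all $t,\tau\ge0$ with $t+\tau\le T$,*

$$\frac1M\sum_k\big|G_k(t,\tau)-G_k^0(t,\tau)\big|\le C\Delta^{-C}\sqrt\epsilon\;e^{3\Lambda(t+\tau)}.\tag{7}$$

The proof is in the Supplemental Material. It represents the state by the outcomes of a complete measurement, a known device [14,15]. The outcomes evolve with rates that can be negative, but their probabilities are positive. Classical Lyapunov estimates therefore survive, provided the noise terms are bounded in absolute value.

We first consider the normal state below threshold, where $\Lambda_0<0$. Here $s_k=0$, and Eq. (4) is what the cumulant equations of Ref. [2] become when depletion of the molecules is neglected. The error is at most $C\sqrt\epsilon$ whenever $N(2+T)\le e^{1/(C\epsilon)}$. Both the cavity area and the observation time can thus be exponentially large in $N/M$. After a transient, the PL measured at any fixed resolution follows the known form [6]

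$$S_k(\nu)=\frac{\Omega^2f(k)^2\,\mathcal E(\nu)}{\big|\nu-\omega(k)+i\kappa/2-\Omega^2f(k)^2\Sigma(\nu)\big|^2},\tag{8}$$

with this mode-averaged error. The functions $\mathcal E$ and $\Sigma$ are the emission spectrum and susceptibility of one pumped molecule outside the cavity. To this accuracy, the pump shifts the polaritons only through the state of that molecule. The cavity depletes the excited fraction by an amount of order $\epsilon$, so $M/N$ is the true size of the correction to MFT.

The behavior changes as soon as the normal state has $\Lambda_0>0$. Fix $a\in(0,1)$, and let $\epsilon\to0$ and $L\to\infty$ with $\ln N\le\epsilon^{-a/2}$. Then

$$\sum_k\langle a_k^\dagger a_k\rangle=N\epsilon^{a+o(1)}\quad\text{at}\quad t_a=\frac{1-a}{2\Lambda_0}\ln\frac1\epsilon .\tag{9}$$

All but a vanishing fraction of these photons occupy modes with $\Lambda_0(k)$ arbitrarily close to $\Lambda_0$. The onset is therefore sharp. On one side the photon number stays of order $M$ for an exponentially long time, and on the other it becomes nearly macroscopic in a logarithmic time. The maximum of $\Lambda_0(k)$ decides whether emission starts at $k=0$ or on a ring.

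We now turn to a lasing state, $\psi\ne0$. Phase symmetry gives $A(0)$ a zero eigenvalue, so linear stability means $\Lambda_0=0$. Taking $\Delta=1/T$ gives an error $O(\epsilon^{1/4})$ up to times $\epsilon^{-a_0}$, for some $a_0>0$, provided $\ln N\le\epsilon^{-1/2}$. This is long enough for any strictly damped mode to reach its stationary population.

Here Eq. (4) differs from the homogeneous cumulant equations even as $\epsilon\to0$. The beat between mode $k$ and the condensate writes a population grating, which acts back on modes $\pm k$. The matrix $A(k)$ includes this process, while the homogeneous closure excludes it.

The difference can be found in closed form for $S=0$, with the $k=0$ mode resonant and the molecules on a lattice. Let $\gamma=\Gamma/2+2\Gamma_z$, and let $r$ be the ratio of the unsaturated inversion to its threshold value. For $1<r\le9$ the lasing state has $\Lambda_0=0$. Taking $\epsilon\to0$, then $t\to\infty$, we compare the true population $n_k$ with the closure's prediction $n_k^{\rm cl}$ and find

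$$\lim_{k\to0}\frac{n_k^{\rm cl}}{n_k}=F\,\frac{r}{r-1}\Big(1+\frac{2\gamma}{\kappa}\Big)^2,\qquad\frac12<F<1.\tag{10}$$

For the rates used in Ref. [2], $\kappa=10^{-4}$ eV and $\Gamma_z=0.03$ eV, this exceeds $7\times10^5$. Equation (10) concerns long wavelengths at $S=0$, and is not an estimate of the error in the figures of that work. For $S\ne0$, the correct populations follow from Eq. (4).

In this Letter we have shown that $M/N$ controls the fluctuation theory of a planar organic polariton laser. The result confirms the cumulant approach below threshold and supplies its replacement in the lasing state. It has three limitations. The constant $C$ is not evaluated. The times are long but finite, so an eventual escape to a coexisting state is not excluded. Finally, the lasing results start from a given plane wave, and do not determine which one is ultimately reached from an empty cavity. The proof uses little about the molecules beyond their relaxation and phase symmetry, so it also applies with several vibrational modes.

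---

# Supplemental Material for: "Controlled Fluctuation Theory of Multimode Organic Polariton Lasing"

## Form of the measured dynamics

This section rewrites the master equation as an exact equation for a probability distribution.

Throughout, $C$ denotes constants depending only on the model parameters, the solution of Eq. (2), and the number $B$ below. We use $\|F\|_p^p=L^{-2}\int|F|^pdx$ and $\hat k=-i\nabla$. Fix a smooth radial cutoff $\chi_1$, equal to 1 for $|k|\le1$ and 0 for $|k|\ge2$, and put $\chi_2(k)=\chi_1(k/3)$. By Poisson summation, kernels such as $\check\chi_2(x)=L^{-2}\sum_k\chi_2(k)e^{ik\cdot x}$ decay faster than any power, uniformly in $L$.

Let $h=\epsilon\sum_n\delta(x-x_n)-1$ and $\tilde h=\chi_2(\hat k)h$. The uniformity condition is that, for a fixed $B$,

$$\text{each unit disk holds at most }B/\epsilon\text{ molecules},\qquad\|\tilde h\|_p\le B\sqrt{p\epsilon}\quad\text{for even }p\le1/\epsilon.\tag{S1}$$

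A fine square lattice has $\tilde h=0$. For independent uniform positions, $\tilde h(x)$ is a sum of centered terms of size at most $C\epsilon$ and total variance at most $C\epsilon$. Bernstein's inequality bounds its $p$th moment by $(Cp\epsilon)^{p/2}$. Markov's inequality summed over $p$, together with a Chernoff bound for the disks, shows that for large $B$ the condition fails with probability at most $C/B^2+CL^2e^{-1/\epsilon}$.

The jump operators span a self-adjoint set and generate all molecular operators. By Spohn's theorem [16], a finite-dimensional Liouvillian with this property relaxes to a unique state, so every eigenvalue of $\xi$ has negative real part. The support of $\varrho$ is invariant under the jumps, so $\varrho$ has full rank.

The total excitation number commutes with $H$. Only pumping raises it, in unit steps and at rate at most $N\Gamma_\uparrow$. Its $j$th moment is therefore at most $C_j[N(1+t)]^j$. This justifies using smooth test functions of polynomial growth below.

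Choose positive molecular operators $\Pi_s$ that sum to 1 and form a basis. Let $\Theta_s$ be the dual basis, so that $\mathrm{tr}\,\Pi_s\Theta_{s'}=\delta_{ss'}$ and $\mathrm{tr}\,\Theta_s=1$. Measure each molecule with $\{\Pi_s\}$ and each mode by heterodyne detection. A function $F(\alpha,s)$ of the outcomes has mean $\mathbb EF=\langle\hat F\rangle$, where

$$\hat F=\sum_s\int\frac{d^{2M}\alpha}{\pi^M}F(\alpha,s)\,|\alpha\rangle\langle\alpha|\otimes\Pi_{s_1}\otimes\cdots\otimes\Pi_{s_N}.$$

The operators $a_k$ and $\lambda_i^{(n)}$ correspond to $\alpha_k$ and $\ell_i^{(n)}=\mathrm{tr}\,\lambda_i\Theta_{s_n}$. The map $F\mapsto\hat F$ is unital and completely positive, so

$$\langle\hat F^\dagger\hat F\rangle,\ \langle\hat F\hat F^\dagger\rangle\le\mathbb E|F|^2.\tag{S2}$$

Write $\partial_k=\partial/\partial\alpha_k$. The products $a_k\hat F$ and $a_k^\dagger\hat F$ correspond to $\alpha_kF$ and $(\alpha_k^*-\partial_k)F$. These rules and their adjoints give $\frac d{dt}\mathbb EF=\mathbb E\,\mathcal GF$ for real $F$, with

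$$
\begin{aligned}
\mathcal GF={}&\sum_k\Big\{\big[-(i\omega(k)+\tfrac\kappa2)\alpha_k\partial_kF+\text{c.c.}\big]+\kappa\,\partial_k\partial_k^*F\Big\}\\
&+\sum_{n,s'}J_{s_ns'}\big(F^{n\to s'}-F\big)+\sum_{n,s'}\big[-iJ'_{s_ns'}\mathcal D_nF^{n\to s'}+\text{c.c.}\big].
\end{aligned}\tag{S3}
$$

Here $F^{n\to s'}$ has $s_n$ replaced by $s'$, and

$$J_{ss'}=\mathrm{tr}(\Pi_{s'}\mathcal L_n\Theta_s),\qquad J'_{ss'}=\mathrm{tr}(\Theta_s\sigma^-\Pi_{s'}),\qquad\mathcal D_n=\frac{\Omega}{\sqrt N}\sum_kf(k)e^{-ik\cdot x_n}\partial_k .$$

The Liouvillian $\mathcal L_n$ describes one molecule in the field $\hat E(x_n)$ with $a_k$ replaced by $\alpha_k$. We will use $\sum_{s'}J_{ss'}=0$, $\sum_{s'}J_{ss'}\Theta_{s'}=\mathcal L_n\Theta_s$ and $\sum_{s'}J'_{ss'}=\mathrm{tr}\,\sigma^-\Theta_s$.

Define the fields

$$e=\frac1{\sqrt N}\sum_k(\alpha_k-\sqrt N\psi\delta_{k,0})e^{ik\cdot x},\qquad E=\Omega f(\hat k)e,\qquad m=\epsilon\sum_n\ell^{(n)}\delta(x-x_n).$$

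Set $v=(e,e^*,\chi_1(\hat k)m)$ and $w=\chi_2(\hat k)m$. For $|k|\le1$, the operator $X_k$ corresponds to $\sqrt N$ times the Fourier coefficient of $v$. The first-order Taylor terms of Eq. (S3) give the drift

$$
\begin{aligned}
\dot v&=A(\hat k)v+s+\chi_1(\hat k)R,\qquad R=\big(0,0,\,E(c\tilde h+\beta w)+\text{c.c.}\big),\\
\dot w&=\xi w+\epsilon\sum_n\check\chi_2(x-x_n)\big[E(x_n)(c+\beta\ell^{(n)})+\text{c.c.}\big].
\end{aligned}\tag{S4}
$$

The source $s(x)$ has Fourier coefficients $s_k/\sqrt N$. In $R$ we replaced $h,m$ by $\tilde h,w$. This is exact, because only their components with $|k|\le3$ contribute to $\chi_1(\hat k)R$.

The $\ell^{(n)}$ are bounded. By (S1), the kernels $\check\chi_2$ and $\check f$ have bounded integrals against both $dx$ and $\epsilon\sum_n\delta(x-x_n)$. Schur's test then bounds the $p$-norm of the last term in $\dot w$ by $C\|e\|_p$, for every $p$. This bound closes the hierarchy of wavevectors.

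## Size of the fluctuations

This section proves that the measured fields remain of order $\sqrt\epsilon\,e^{\Lambda t}$. Long-time confinement near stable states is familiar for classical particle systems [17,18], and the unstable case follows the bootstrap idea of Ref. [19]. The present argument uses no trajectories, since the rates $J$ can be negative.

Triangularizing $A(k)$ gives $\|e^{A(k)\tau}\|\le C(1+\tau)^Ce^{\Lambda_0(k)\tau}$. Duhamel's formula gives the same bound for four $k$-derivatives of $\chi_2e^{A\tau}$. The convolution kernel of $\chi_2e^{A\tau}$ therefore has absolute integral at most $C(1+\tau)^Ce^{\Lambda_0\tau}$, and periodizing it cannot increase this. Since $\xi$ is a decoupled block of $A(k)$ at large $k$, the bound also covers $e^{\xi\tau}$.

Let $u=(v,\eta w)$, with $\eta\le1$ chosen below, and let $\mathcal A=A(\hat k)\oplus\xi$. We have shown that there is a $K$ with $2\le K\le C\Delta^{-C}$ for which

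$$e^{\mathcal A\tau}\text{ has kernel norm at most }Ke^{(\Lambda-8\theta)\tau},\qquad\theta=1/K.\tag{S5}$$

The same norm of $e^{-\mathcal A\tau}$ is at most $C$ for $\tau\le1$. From now on, $\lesssim$ means inequality up to a factor $K^C$.

For even $p\le1/\epsilon$, define

$$U(\tau,x)=e^{(\mathcal A-\Lambda+8\theta)\tau}u,\qquad Y_p=\Big(\int|U|^pd\mu+b^p\Big)^{1/p},\qquad b=K_0\sqrt{p\epsilon}.$$

Here $d\mu=\theta e^{-\theta\tau}d\tau\,dx/L^2$ is a probability measure on $\tau\ge0$ and the cavity. The factors $K_0$ and $1/\eta$ are fixed large powers of $K$, independent of $p$. Equation (S5) gives $Y_p\le K\|u\|_p+b$, and restricting the integral to $\tau\le1$ gives $\|u\|_p\le CKY_p$.

**Lemma.** *Let $\Psi$ be smooth, with $\Psi'>0$ and $|z\Psi''(z)|\le2p\Psi'(z)$. Write $Y=Y_p$ and $Z=e^{-\Lambda t}Y$. There is a $K_1\lesssim1$, independent of $p$, such that*

$$(\partial_t+\mathcal G)\Psi(Z)\le Z\Psi'(Z)\Big[-4\theta+7\theta(b/Y)^p+K_1\big(\|u\|_\infty+\|\tilde h\|_\infty\big)\Big].\tag{S6}$$

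*Proof.* Along the linear flow $\dot u=\mathcal Au$, integration by parts in $\tau$ gives

$$\frac d{dt}\int|U|^pd\mu=\big[p(\Lambda-8\theta)+\theta\big]\int|U|^pd\mu-\theta\|u\|_p^p .$$

Since $\Lambda\ge0$, this contributes at most $Y[\Lambda-7\theta+7\theta(b/Y)^p]$ to $\dot Y$.

By Hölder's inequality, a further drift $\delta u$ contributes at most $K\|\delta u\|_p$. There are three such drifts in Eq. (S4):

- The source in $\dot w$ gives $C\eta K^2Y\le\theta Y$, by the choice of $\eta$.
- The source $s$ gives $CK\sqrt{p\epsilon}\le\theta Y$, by (S1) and the choice of $K_0$.
- The term $R$ gives $\lesssim Y(\|u\|_\infty+\|\tilde h\|_\infty)$.

It remains to bound the Taylor remainder in Eq. (S3). For a direction $\delta u$, with corresponding change $\delta U$, put $Q=Y^{1-p}\int|U|^{p-2}|\delta U|^2d\mu$. Differentiation and the Cauchy–Schwarz inequality bound the first derivative of $Y$ by $\sqrt{YQ}$, and the mixed second derivative along two directions by $p(Q+Q')$. The mixed second derivative of $\Psi(Y)$ is thus at most $2p\Psi'(Y)(Q+Q')$ in modulus. Three families of directions occur.

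1. Photon diffusion involves unit changes of $\mathrm{Re}\,\alpha_k$ and $\mathrm{Im}\,\alpha_k$. Each has $|\delta U|\le CK/\sqrt N$, so $\sum|\delta U|^2\le CK^2\epsilon$ pointwise.
2. A jump of $s_n$ changes $u$ by $\epsilon$ times a rapidly decaying kernel centered on $x_n$. By (S1) and (S5), $|\delta U|\le CK\epsilon$ and $\sum_n|\delta U|\le CK$. Again $\sum|\delta U|^2\le CK^2\epsilon$.
3. The last term of Eq. (S3) pairs a jump with the directions in $\mathcal D_n$. These change $e$ by $\epsilon\Omega\check f(x-x_n)$ times $1$ or $i$, and obey the same bounds as a jump.

All coefficients are at most $C(1+\|u\|_\infty)$ in modulus.

The second derivatives are evaluated at points along a jump. There $|U|$ has grown by at most $CK\epsilon$, which is less than $Y/(4p)$ by the choice of $K_0$. So $Y^{1-p}$ and $\Psi'(Y)$ change by bounded factors, and $\int(|U|+CK\epsilon)^{p-2}d\mu\le CY^{p-2}$. Summing over directions, the remainder is at most

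$$CK^2p\epsilon\,(1+\|u\|_\infty)\frac{\Psi'(Y)}{Y}\le\theta(1+\|u\|_\infty)\,Y\Psi'(Y).$$

Apply these bounds to the function $y\mapsto\Psi(e^{-\Lambda t}y)$, which satisfies the same hypotheses. The explicit time derivative cancels the term $\Lambda$, giving Eq. (S6). ∎

Initially $e$ is Gaussian and the $\ell^{(n)}$ are independent, bounded and centered. Hoeffding's inequality gives $\mathbb E|u(x)|^p\le(Cp\epsilon)^{p/2}$, and hence $\mathbb EY_p^p\le2b^p$ at $t=0$.

We use the lemma twice. First put $W=N(2+T)$, and let $p_*$ be the least even integer exceeding $20\ln W$. Condition (6) ensures $p_*\le1/\epsilon$. The fields $u$ and $\tilde h$ contain only wavevectors $|k|\le6$, so convolution with a wider cutoff gives $\|u\|_\infty\le CL^{2/p}\|u\|_p$, and likewise for $\tilde h$. At $p=p_*$ the factor $L^{2/p}$ is bounded. The last term of Eq. (S6) is therefore at most $\theta Y/\delta_0$, for some $\delta_0\le1$ with $1/\delta_0\lesssim1$.

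Choose

$$\Psi(z)=\frac{z^p}{z^p+\delta^p},\qquad\delta=\delta_0e^{-\Lambda T-1},\qquad p=p_* .$$

This function satisfies the hypotheses of the lemma, and $z\Psi'\le p\min\{(z/\delta)^p,(\delta/z)^p\}$. With its constant taken large enough, condition (6) gives $2b\le\delta/e$. For $t\le T$ there are then three cases.

- If $Y\le2b$, the bracket in Eq. (S6) is at most $4\theta$, and $Z\Psi'\le pe^{-p}$.
- If $2b\le Y\le\delta_0$, the bracket is negative.
- If $Y\ge\delta_0$, the bracket is at most $\theta Y/\delta_0$, and $Z\Psi'\le pe^{-p}(\delta_0/Y)^p$.

Thus $\frac d{dt}\mathbb E\Psi\le2pe^{-p}$, while initially $\mathbb E\Psi\le e^{-p}$. Since $\Psi\ge\frac12$ whenever $Y>\delta_0$,

$$\mathrm{Prob}(Y_{p_*}>\delta_0)\le2(1+2p_*T)e^{-p_*}\le CW^{-18}.\tag{S7}$$

Second, take $p=4$ and $\Psi=z^4$. Outside the event in Eq. (S7), the last term of Eq. (S6) is at most $\theta$.

To treat that event, note that $\|u\|_\infty\le C(\sqrt N+|\alpha|)$. The moment bound on the excitation number then gives $\mathbb E\|u\|_\infty^{10}\le CW^5$. By Cauchy–Schwarz, the event contributes $\lesssim W^{5/2}W^{-9}\le\epsilon^2$. Therefore

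$$\frac d{dt}\mathbb EZ^4\le-12\theta\,\mathbb EZ^4+K^C\epsilon^2 .$$

Integrating, and using $\|R\|_2\le C\|e\|_4(\|w\|_4+\|\tilde h\|_4)$, we obtain for $t\le T$

$$\mathbb E\|u\|_4^4\lesssim\epsilon^2e^{4\Lambda t},\qquad\mathbb E\|R\|_2^2\lesssim\epsilon^2e^{4\Lambda t}.\tag{S8}$$

## Populations and photoluminescence

This section completes the proof of the theorem and derives its consequences below threshold.

Let $\mathcal L$ be the full Liouvillian and $\tilde X_k=X_k-y_k$. The exact Heisenberg equation is

$$\mathcal L^\dagger X_k=A(k)X_k+s_k+\hat R_k,$$

where $\hat R_k$ corresponds to $\sqrt N$ times the Fourier coefficient of $R$. Equations (S1) and (S5) give $\sum_k|y_k|^2\lesssim N\epsilon e^{2\Lambda t}$. Combining Parseval's identity with Eqs. (S2) and (S8), we find for either operator ordering

$$\sum_k\langle\tilde X_k^\dagger\tilde X_k\rangle\lesssim N\epsilon\,e^{2\Lambda t},\qquad\sum_k\langle\hat R_k^\dagger\hat R_k\rangle\lesssim N\epsilon^2e^{4\Lambda t}.\tag{S9}$$

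Let $\tilde V_{k,ij}=\frac12\langle\{\tilde X_{k,i},\tilde X_{k,j}^\dagger\}\rangle$, which initially equals $V_k$. We differentiate it using

$$\mathcal L^\dagger(O^\dagger O')-(\mathcal L^\dagger O^\dagger)O'-O^\dagger\mathcal L^\dagger O'=\sum_{\text{jumps}}[O,L]^\dagger[O',L].$$

The result is Eq. (4) with two additional terms. The first consists of products of $\hat R_k$ and $\tilde X_k$. By Eq. (S9), their moduli sum over $k$ to $\lesssim N\epsilon^{3/2}e^{3\Lambda t}$. The second is the deviation of the molecular noise matrix from its value in $\varrho$. It is independent of $k$ and linear in the spatial average of $\mathbb Ew$. It is therefore $\lesssim\sqrt\epsilon\,e^{\Lambda t}$ per mode, and its sum obeys the same bound.

Duhamel's formula and Eq. (S5) now give

$$\sum_k\|\tilde V_k-V_k\|\lesssim N\epsilon^{3/2}e^{3\Lambda t},\qquad\sum_k|\langle\tilde X_k\rangle|^2\lesssim N\epsilon^2e^{4\Lambda t}.\tag{S10}$$

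For two-time correlations we use quantum regression. The vector $\langle\tilde X_{k,1}^\dagger(t)\tilde X_k(t+\tau)\rangle$ starts from the first column of $\tilde V_k-\frac12$. It evolves under $A(k)$ with source $\langle\tilde X_{k,1}^\dagger(t)\hat R_k(t+\tau)\rangle$. The Schwarz inequality for the completely positive map $e^{\mathcal L^\dagger\tau}$ bounds this source by

$$\langle\tilde X_{k,1}^\dagger\tilde X_{k,1}\rangle_t^{1/2}\,\langle\hat R_k^\dagger\hat R_k\rangle_{t+\tau}^{1/2}.$$

After summing over $k$ and integrating, its effect is $\lesssim N\epsilon^{3/2}e^{3\Lambda(t+\tau)}$. Restoring $y_k$ produces the last term of Eq. (5), together with cross terms that obey the same bound by Eq. (S10). Since $N\epsilon\le CM$, Eq. (7) follows. ∎

In the stable normal state, $V_k$ converges exponentially. Using averages for one uncoupled molecule, define

$$\mathcal E(\nu)=\int_{-\infty}^\infty d\tau\,e^{i\nu\tau}\langle\sigma^+(0)\sigma^-(\tau)\rangle,\qquad\Sigma(\nu)=-i\int_0^\infty d\tau\,e^{i\nu\tau}\langle[\sigma^-(\tau),\sigma^+(0)]\rangle .$$

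Eliminating $P_k$ gives the photon response $\mathcal R=[\nu-\omega+i\kappa/2-\Omega^2f^2\Sigma]^{-1}$. The symmetrized photon spectrum is $|\mathcal R|^2[\kappa/2+\Omega^2f^2(\mathcal E-\mathrm{Im}\,\Sigma)]$. The $\frac12$ in Eq. (5) subtracts $-\mathrm{Im}\,\mathcal R=|\mathcal R|^2[\kappa/2-\Omega^2f^2\,\mathrm{Im}\,\Sigma]$, which leaves Eq. (8).

The excited fraction $p_e$ and the total photon number $n_{\rm tot}$ obey exactly

$$\frac d{dt}\Big(p_e+\frac{n_{\rm tot}}N\Big)=\Gamma_\uparrow-\Gamma p_e-\kappa\frac{n_{\rm tot}}N .$$

For $C\ln(1/\epsilon)\le t\le T$, the theorem then gives

$$\frac{\Gamma_\uparrow}{\Gamma}-p_e=\frac{\kappa}{\Gamma N}\sum_k\int\frac{d\nu}{2\pi}S_k(\nu)+O(\epsilon^{3/2}).$$

In a large cavity a finite fraction of the modes have $f\ne0$, so this depletion is of order $\epsilon$.

## Onset of lasing

This section derives Eq. (9). Since $\varrho$ has full rank, $V_k(0)\ge1/C$. Together with $D\ge0$, this implies $V_k(t)\ge e^{At}e^{A^\dagger t}/C$.

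The resolvent of $\xi$ is bounded in the closed right half-plane. A normalized eigenvector of $A(k)$ with positive growth rate therefore has photon weight at least $1/C$. Hence, wherever $\Lambda_0(k)>0$,

$$V_{k,11}+V_{k,22}\ge e^{2\Lambda_0(k)t}/C .$$

Conjugation gives $V_{k,22}=V_{-k,11}$. For all $k$ we also have $\|V_k\|\le C(1+t)^Ce^{2\max\{\Lambda_0(k),0\}t}$.

Fix $\Delta\le\min\{1,a\Lambda_0/20\}$. By continuity, a fixed fraction of the modes have $\Lambda_0(k)\ge\Lambda_0-\Delta$ once $L$ is large. The Gaussian photon number at $t_a$ thus lies between constant multiples of $Me^{2(\Lambda_0-\Delta)t_a}$ and $Me^{2(\Lambda_0+\Delta)t_a}$.

Condition (6) holds at $T=t_a$, because its left side is $O(\epsilon^{0.45a})$. The error allowed by Eq. (7), relative to the lower bound just found, is

$$O\big(\sqrt\epsilon\,e^{(\Lambda_0+5\Delta)t_a}\big)=O(\epsilon^{3a/8}).$$

Since $Me^{2\Lambda_0t_a}$ is of order $N\epsilon^a$ and $\Delta$ is arbitrarily small, Eq. (9) follows. The same bounds show that modes with $\Lambda_0(k)\le\Lambda_0-3\Delta$ hold a vanishing fraction of the photons.

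## Small $k$ populations in the lasing state

This section derives Eq. (10). At $S=0$ the vibrations decouple. We take lattice positions, so $s_k=0$. We take $\omega$ and $f$ even, with $|f|\le1$ and $f=1$ near $k=0$. The detuning $\delta_k=\omega(k)-\omega_x$ vanishes at $k=0$ and is nonzero nearby.

Put $\bar\kappa=\kappa/2$, $z_0=(\Gamma_\uparrow-\Gamma_\downarrow)/\Gamma$ and $z_c=\bar\kappa\gamma/\Omega^2$, so that $r=z_0/z_c$. Equation (2) is solved by a real $\psi$, with

$$\langle\sigma^z\rangle=z_c,\qquad\langle\sigma^-\rangle=i\bar\kappa\psi/\Omega,\qquad I\equiv4\Omega^2\psi^2=\gamma\Gamma(r-1).$$

Write $\delta a_k=a_++ia_-$ with $a_+=(\delta a_k+\delta a_{-k}^\dagger)/2$. Let $p_+$, $p_-$ and $z$ be the collective fluctuations of $-\sigma^y/2$, $-\sigma^x/2$ and $\sigma^z$. The matrix $A(k)$ then describes

$$
\begin{aligned}
\dot a_\pm&=-\bar\kappa a_\pm\pm\delta_ka_\mp+\Omega fp_\pm,&\dot p_-&=-\gamma p_-+\Omega fz_ca_-,\\
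\dot p_+&=-\gamma p_++\Omega fz_ca_++\Omega\psi z,\qquad&\dot z&=-\Gamma z-4\Omega\psi p_+-4\bar\kappa f\psi a_+ .
\end{aligned}
$$

Any eigenvalue $\zeta$ with $\mathrm{Re}\,\zeta\ge0$, and any eigenvalue close to zero, satisfies

$$(\zeta+\bar\kappa-f^2g_+)(\zeta+\bar\kappa-f^2g_-)+\delta_k^2=0,\tag{S11}$$

where

$$g_-=\frac{\bar\kappa\gamma}{\zeta+\gamma},\qquad g_+=\bar\kappa\,\frac{\gamma(\zeta+\Gamma)-I}{(\zeta+\gamma)(\zeta+\Gamma)+I}.$$

On the axis $\zeta=i\nu$ we have $\mathrm{Re}(\bar\kappa-g_-)\ge0$. The quantity $\mathrm{Re}(\bar\kappa-g_+)$ has the sign of

$$\big(\nu^2-\tfrac32I\big)^2+\tfrac14I(8\gamma\Gamma-I)+\Gamma^2\nu^2,$$

which is positive for $1<r\le9$. This is the familiar Risken–Nummedal–Graham–Haken bound [20,21]. By the minimum principle, both factors in Eq. (S11) have positive real part when $\mathrm{Re}\,\zeta>0$. Their product cannot then equal $-\delta_k^2$, so $\Lambda_0=0$.

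At $k=0$ the zero eigenvalue is simple and all others are damped. Expanding Eq. (S11) about it gives

$$\zeta_k\simeq-\frac{\gamma r\,\delta_k^2}{2\bar\kappa(\bar\kappa+\gamma)(r-1)}.$$

The slow variable is $(\gamma a_-+\Omega p_-)/(\bar\kappa+\gamma)$, and its right eigenvector has $a_-=1$ and $a_+=0$. The matrix $D$ gives independent noise strengths $\kappa/4$ for $a_-$ and $\gamma/2$ for $p_-$. The slow variable therefore has noise strength

$$D_s=\frac{\gamma(\Omega^2+\bar\kappa\gamma)}{2(\bar\kappa+\gamma)^2}.$$

The other eigenmodes make bounded contributions to the stationary covariance. To leading order in $\delta_k$,

$$n_k\simeq\frac{D_s}{2|\zeta_k|}=\frac{\bar\kappa(\Omega^2+\bar\kappa\gamma)(r-1)}{2r(\bar\kappa+\gamma)\,\delta_k^2}.\tag{S12}$$

The theorem identifies this with the population of the full model. Indeed, at fixed $L$ each such mode relaxes in a time independent of $\epsilon$, and Eq. (7) bounds each mode separately up to the fixed factor $M$.

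We now apply the closure of Ref. [2] to the same problem. Let $P=N^{-1/2}\sum_ne^{-ik\cdot x_n}\sigma_n^-$, and define $n=\langle a_k^\dagger a_k\rangle$, $y=\langle a_k^\dagger P\rangle$ and $d=\langle P^\dagger P\rangle$. The closure factors out a uniform $\langle\sigma^z\rangle$, which the lasing mode clamps to $z_c$ as $N\to\infty$. Where $f=1$, it gives

$$
\begin{aligned}
\dot n&=-2\bar\kappa n+2\Omega\,\mathrm{Im}\,y,\\
\dot y&=(i\delta_k-\bar\kappa-\gamma)y+i\Omega(d+z_cn),\\
\dot d&=-2\gamma d+2\Omega z_c\,\mathrm{Im}\,y+\gamma(1+z_c)-z_c\kappa\psi^2 .
\end{aligned}
$$

The final term arises because the factorization applies only to distinct molecules, and $\kappa\psi^2$ is the emission rate per molecule. The stationary solution is

$$n_k^{\rm cl}=\frac{(\bar\kappa+\gamma)(\Omega^2+\bar\kappa\gamma-\bar\kappa\kappa\psi^2)}{2\bar\kappa\,\delta_k^2}.\tag{S13}$$

Dividing by Eq. (S12) gives Eq. (10), with $F=1-\bar\kappa\kappa\psi^2/(\Omega^2+\bar\kappa\gamma)$. Finally, $\kappa\psi^2=\Gamma(z_0-z_c)/2<\gamma$ and $\Omega^2>\bar\kappa\gamma$, so $\frac12<F<1$.

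## References

[1] A. Strashko, P. Kirton, and J. Keeling, Phys. Rev. Lett. **121**, 193601 (2018).

[2] K. B. Arnardottir, A. J. Moilanen, A. Strashko, P. Törmä, and J. Keeling, *Multimode Organic Polariton Lasing*, arXiv:2004.06679.

[3] J. Keeling, P. R. Eastham, M. H. Szymańska, and P. B. Littlewood, Phys. Rev. Lett. **93**, 226403 (2004).

[4] A. J. Moilanen, K. B. Arnardóttir, J. Keeling, and P. Törmä, *Mode switching dynamics in organic polariton lasing*, arXiv:2206.07168.

[5] M. H. Szymańska, J. Keeling, and P. B. Littlewood, Phys. Rev. Lett. **96**, 230602 (2006).

[6] P. Fowler-Wright, B. W. Lovett, and J. Keeling, Phys. Rev. Lett. **129**, 173001 (2022).

[7] P. Fowler-Wright, K. B. Arnardóttir, P. Kirton, B. W. Lovett, and J. Keeling, *Determining the validity of cumulant expansions for central spin models*, arXiv:2303.04410.

[8] J. Kerber, H. Ritsch, and L. Ostermann, arXiv:2511.20115.

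[9] K. Hepp and E. H. Lieb, Helv. Phys. Acta **46**, 573 (1973).

[10] T. Mori, *Exactness of the mean-field dynamics in optical cavity systems*, arXiv:1212.6726.

[11] F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[12] M. Boneberg, I. Lesanovsky, and F. Carollo, *Quantum fluctuations and correlations in open quantum Dicke models*, arXiv:2110.13191.

[13] F. Carollo, arXiv:2607.25434.

[14] E. O. Kiktenko *et al.*, *Probability representation of quantum dynamics using pseudostochastic maps*, arXiv:1908.03404.

[15] V. I. Yashin, E. O. Kiktenko, A. S. Mastiukova, and A. K. Fedorov, arXiv:2006.13727.

[16] H. Spohn, Lett. Math. Phys. **2**, 33 (1977).

[17] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1998).

[18] S. Chan-Ashing and Q. Cormier, arXiv:2610.13655.

[19] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).

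[20] H. Risken and K. Nummedal, J. Appl. Phys. **39**, 4662 (1968).

[21] R. Graham and H. Haken, Z. Phys. **213**, 420 (1968).
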